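\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof}:\quad}
\newcommand{\eop}{\quad$\square$\par\medskip}

\begin{document}
\title{A Short Proof of the Averaging Theorem\\ for the Perturbed KdV Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang's averaging theorem concerns the equation
\[\dot u+u_{xxx}-6uu_x=\eps f(u),\quad x\in\T,\quad \int_\T u\,dx=0,\]
with a smoothing perturbation $f$ and Gaussian initial data. It says that, on times of order $\eps^{-1}$, the actions follow the averaged equation and the angles equidistribute. We give a short proof, in which one integration by parts replaces the Anosov scheme. Two corrections are needed. First, the angles equidistribute in measure; we show by an example that the almost sure statement is false. Second, the original proof uses a smoothing property in the Birkhoff coordinates which its hypotheses do not imply. We treat all admissible measures when this property holds. Under the original hypotheses alone, we treat all of them if the order of smoothing is at most two, and those with sufficiently regular variances otherwise.
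\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This paper deals with the equation
\begin{equation}\label{pkdv}
\dot u+u_{xxx}-6uu_x=\eps f(u),\quad x\in\T=\R/\mathbb Z,\quad \int_\T u\,dx=0,
\end{equation}
where $0<\eps\le1$ and $f(u)=f(x,u(\cdot))$ may be nonlinear and nonlocal. Let $H^p$ be the Sobolev space of real functions on $\T$ with zero mean, and let $\|\cdot\|_p$ be its norm. KdV is integrated by the nonlinear Fourier transform $\Psi$, which maps $H^p$ onto the real Hilbert space
\[h^p=\Big\{v=(v_1,v_2,\dots),\ v_j\in\mathbb C:\ |v|_p^2=\sum_j\lambda_j|v_j|^2<\infty\Big\},\qquad\lambda_j=(2\pi j)^{2p+1}.\]
The actions are $I_j=\frac12|v_j|^2$ and the angles are $\varphi_j=\arg v_j$, with $\arg0=0$. For $\eps=0$ they obey $\dot I=0$, $\dot\varphi=W(I)$. The vector $I$ lies in the positive octant $h^p_{I+}$ of the space $h^p_I$ with the norm $|I|_p=2\sum\lambda_j|I_j|$. The vector $\varphi$ lies in the compact torus $\T^\infty=(\R/2\pi\mathbb Z)^{\mathbb N}$.

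In finite dimension, averaging for most initial data goes back to Anosov \cite{An}, Kasuga \cite{Ka} and Neishtadt \cite{Ne}; see \cite{LM}, and see \cite{Wr} for Dolgopyat's shorter form of Anosov's argument. Random perturbations of KdV were averaged by Kuksin and Piatnitski \cite{KuP}. The deterministic equation (\ref{pkdv}) was treated by Huang \cite{H1}, and later in \cite{H2,HK}. These three works follow Anosov. A trajectory is cut into short arcs, each arc is compared with a linear flow on a finite-dimensional torus, and the arcs near resonances or with small actions are estimated separately. The hypothesis of \cite{H1} is as follows.

\st{Assumption A.} (i) There is $\zeta_0>1$ such that $f:H^q\to H^{q+\zeta_0}$ is analytic for all $q\ge0$.

(ii) For $p\ge3$ and $T>0$, each $u_0\in H^p$ gives rise to a unique solution of (\ref{pkdv}) in $H^p$ for $|t|\le T/\eps$. Its norm is bounded uniformly in $t$, in $\eps$, and in $u_0$ from any ball of $H^p$.
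\medskip

We use the slow time $\tau=\eps t$ and write $v^\eps(\tau)=\Psi(u(\tau/\eps))$, $v_0=v^\eps(0)$. In the $v$-variables the perturbation is $X(v)=d\Psi(u)f(u)$, where $u=\Psi^{-1}(v)$, and
\begin{equation}\label{act}
\frac{dI}{d\tau}=F(v),\qquad F_j(v)=\mathrm{Re}\big(\bar v_jX_j(v)\big).
\end{equation}
For $\theta\in\T^\infty$ put $\Phi_\theta v=(e^{i\theta_j}v_j)_{j\ge1}$. The average of a function $g$ with respect to the Haar measure, $\av g(v)=\int g(\Phi_\theta v)\,d\theta$, depends only on $I(v)$. The averaged equation is
\begin{equation}\label{aver}
\frac{dJ}{d\tau}=\av F(J),\qquad J(0)=I(v_0).
\end{equation}

\st{Definition 0.1.} Let $\sigma_j>0$ and $\sum\sigma_j<\infty$. We denote by $\mu$ the Gaussian measure on $h^p$ under which the variables $z_j=(\lambda_j/\sigma_j)^{1/2}v_j$ are independent standard Gaussian vectors in $\mathbb C=\R^2$. Its Cameron--Martin space is
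\[\cH=\Big\{v:\ |v|_\cH^2=\sum_j\lambda_j\sigma_j^{-1}|v_j|^2<\infty\Big\}\subset h^p.\]
As in \cite{H1}, $\mu$ is called {\it $\zeta_0$-admissible} if $\inf_j j^{\zeta_0}\sigma_j>0$.
\medskip

The only smoothing that our proof uses is the following.

\st{Assumption B.} The mapping $X:h^p\to\cH$ is analytic.

\st{Theorem 0.2.} Let $p\ge3$ and $T>0$, and let Assumptions A(ii) and B hold.

(i) For every $\rho>0$ there are Borel sets $\Gamma^\eps_\rho\subset h^p$, with $\mu(\Gamma_\rho^\eps)\to1$ as $\eps\to0$, such that for $v_0\in\Gamma^\eps_\rho$ the solution of (\ref{aver}) exists on $[-T,T]$ and
\[|I(v^\eps(\tau))-J(\tau)|_p\le\rho,\qquad|\tau|\le T.\]

(ii) For every bounded Borel function $g$ on $\T^\infty$,
\begin{equation}\label{equi}
\sup_{|\tau|\le T}\Big|\int_0^\tau g\big(\varphi(v^\eps(s))\big)ds-\tau\int_{\T^\infty}g\,d\varphi\Big|\to0\quad\mbox{in $\mu$-measure as }\eps\to0.
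\end{equation}
Moreover, every sequence $\eps_n\to0$ has a subsequence along which, for $\mu$-almost every $v_0$ and all $0\le T_1<T_2\le T$, the distribution of $\varphi(v^\eps(\tau))$ over $\tau\in[T_1,T_2]$ converges weakly to the Haar measure.

\st{Proposition 0.3.} The conclusions of Theorem 0.2 hold in each of the following cases.

(a) A(ii) holds, $X:h^p\to h^{p+\zeta_0}$ is analytic, and $\mu$ is $\zeta_0$-admissible.

(b) Assumption A holds with $\zeta_0\le2$, and $\mu$ is $\zeta_0$-admissible.

(c) Assumption A holds, and $\sum j^a\sigma_j<\infty$, $\inf j^{a+2}\sigma_j>0$ for some $a\ge0$. This includes $\sigma_j\asymp j^{-\zeta}$ with any $\zeta>1$.

\st{Proposition 0.4.} Let $p\ge3$ and $T>0$. There are a perturbation $f$, satisfying Assumption A with every $\zeta_0$, and a nonempty open set $U\subset h^p$ with the following property. For each $v_0\in U$ there is $T_2\in(0,T]$ such that the distribution of $\varphi(v^\eps(\tau))$ over $[0,T_2]$ does not converge to the Haar measure as $\eps\to0$.
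\medskip

Theorem 0.2 of \cite{H1} is stated under Assumption A, for all $\zeta_0$-admissible $\mu$. It asserts (i), and the almost sure convergence in (ii) with no passage to a subsequence. Our result falls short of that wording in two ways.

First, the almost sure assertion is false, since the set $U$ in Proposition 0.4 has positive measure for every $\mu$. Convergence (\ref{equi}) replaces it. It implies the version stated in \cite{H2}, where the distribution of the angles is also averaged over $v_0$.

Second, the proof in \cite{H1} rests on the analyticity of $X:h^p\to h^{p+\zeta_0}$, which is relation (3.3) there. This does not follow from Assumption A. It fails already for $f=\cos2\pi x$ (Remark 5.1), and \cite{H2} lists it as a separate hypothesis. Case (a) therefore contains the whole range of the original proof. Cases (b) and (c) need Assumption A only, and cover smooth forces $f(x)$. We do not settle (i) under Assumption A alone when $\zeta_0>2$ and the $\sigma_j$ are too irregular for (c). The argument of \cite{H1} does not settle it either.

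Our proof needs no partition of time, no ergodic theorem and no equation for the angles. We average a single monomial in $v,\bar v$ by integrating by parts, and the monotone class theorem then gives all bounded functions. Assertions (i) and (ii) are two instances of this fact. The ingredients have earlier sources. Approximate solutions of the homological equation were used in \cite{Ka,Ne}. Controlling the resonances by a Gaussian measure and its Galerkin approximations is Huang's adaptation \cite{H1} of Anosov's idea. Lemma 3.2 is an estimate of Cruzeiro's type \cite{Cr}. Its proof combines the Gaussian change of variables \cite{Ra,UZ} with a Yudovich-type differential inequality, as in \cite{Tz}.

Section 1 collects the facts on KdV that we use. Sections 2 and 3 deal with the averaged equation and with the transport of $\mu$. Theorem 0.2 is proved in Section 4, and the two propositions in Section 5.

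\st{Agreements.} As in \cite{H1,H2}, an analytic map between Banach spaces is required to have, for each ball, a bounded holomorphic extension to a complex $\delta$-neighbourhood of that ball. So each of its derivatives is bounded on balls. Solutions are continuous curves in $H^p$.

\st{Notation.} $B_R$ is the closed ball of radius $R$ about the origin in $h^p$, and $\Pi_n$ is the projection to the first $n$ components of a sequence. Sequences are multiplied componentwise.

\section{Preliminaries on the KdV equation}

\subsection{The nonlinear Fourier transform}

We quote the following results. Put $\kappa_j=(2\pi j)^3$.

\st{Theorem 1.1.} (i) For $q\ge0$ the map $\Psi:H^q\to h^q$ is an analytic diffeomorphism. It satisfies $\Psi(0)=0$ and $d\Psi(0)u=((\pi j)^{-1/2}\hat u_j)_{j\ge1}$. If $u\in H^3$ and $v=\Psi(u)$, then
\[d\Psi(u)(-u_{xxx}+6uu_x)=iW(I(v))\,v.\]

(ii) The map $I\mapsto W(I)-\kappa\in\ell^\infty$ is real analytic near each point of the positive octant of $\ell^1$, and $W_j(I)=\kappa_j-6I_j+O(|I|_{\ell^1}^2)$ as $I\to0$.

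(iii) For $q\ge0$ the map $\Psi-d\Psi(0):H^q\to h^{q+1}$ is analytic.
\medskip

For (i) see \cite{KP}, and for (ii) see \cite[Theorem 1.2 and formula (6)]{KM}. Item (iii) is due to \cite[Theorem 1.4]{KST}, where $q$ is an integer. We quote it in the form of \cite[Theorem 1.2]{H2}, where $q$ is real and analyticity has the same meaning as here. It is used only in Section 5.

Closed balls of $h^q_{I+}$, $q\ge0$, are compact and convex in $\ell^1$. Hence $W-\kappa$ has a bounded holomorphic extension to a $\delta$-neighbourhood of each of them, and is Lipschitz on them.

\st{Lemma 1.2.} Let $k\ne0$ be a finitely supported integer vector. Then $\omega(v)=k\cdot W(I(v))$ is nonzero $\mu$-almost everywhere.

\pf By Theorem 1.1(ii), $\omega$ is analytic on $h^p$ and not constant. So at every point some partial derivative of $\omega$ in the real coordinates $x_1,x_2,\dots$ of $v$ is nonzero. Therefore $\{\omega=0\}$ is covered by the countably many sets $\{\partial^a\omega=0,\ \partial_{x_l}\partial^a\omega\ne0\}$. Such a set meets each line in the direction $x_l$ in a discrete set. It is $\mu$-null by Fubini's theorem.\eop

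\subsection{The perturbed equation in the Birkhoff coordinates}

Let $p\ge3$. Either of the assumptions A(i) and B makes $X:h^p\to h^p$ analytic. Equation (\ref{pkdv}) is equivalent to
\begin{equation}\label{veq}
\frac{dv}{d\tau}=i\eps^{-1}W(I(v))\,v+X(v).
\end{equation}
Indeed, solutions of the two equations are $C^1$ in $H^0$ and in $h^0$ respectively, so the chain rule and Theorem 1.1(i) apply. Equation (\ref{act}) follows, and holds in $h_I^p$.

The operator $i\kappa$ generates a group of isometries of $h^p$, while $i(W-\kappa)v$ and $X(v)$ are Lipschitz on balls. By Duhamel's formula, (\ref{veq}) is locally well posed, its solutions continue as long as they are bounded, and $v^\eps(\tau)$ is continuous in $(v_0,\eps,\tau)$.

In Sections 2--4 we assume A(ii) and B. For each $M>0$ we fix $R=R(M)$ such that
\begin{equation}\label{apr}
v^\eps(\tau)\in B_R\quad\mbox{for all }v_0\in B_M,\ |\tau|\le T,\ 0<\eps\le1.
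\end{equation}

\section{Averaged equation}

The map $F:h^p\to h^p_I$ is analytic, being a bounded bilinear expression in $v$ and $X(v)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
|(1-\Pi_n)F(v)|_p\le2|v|_p\,|X(v)|_\cH\,\sup_{j>n}\sigma_j^{1/2}.
\end{equation}
This tends to zero as $n\to\infty$, uniformly on balls. In place of the analyticity of averages in $I$, taken from \cite{KuP} in \cite{H1}, we use an elementary fact.

\st{Lemma 2.1.} The map $\av F:h^p_{I+}\to h^p_I$ is Lipschitz on bounded sets.

\pf Let $C$ bound $d^2F$ on a ball of $h^p$. Within this ball, freeze all components of $v$ but one, $v_l=r\in\R$, and put $G(r)=\av F(v)$. The function $G$ is even. Also $|G''|_p\le C\lambda_l$, because the $\Phi_\theta$ are isometries. So $|G'(r)|_p\le C\lambda_l|r|$. In other words, changing $I_l=r^2/2$ to $I_l'$ changes $\av F$ by at most $C\lambda_l|I_l-I_l'|$.

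Now pass from $I$ to $I'$ one component at a time. The intermediate points have norm at most $|I|_p+|I'|_p$ and converge to $I'$. Summing over $l$ and using continuity, we get $|\av F(I)-\av F(I')|_p\le C|I-I'|_p$.\eop

Extend $\av F$ to $h_I^p$ as $\av F(J^+)$, where $J^+_j=\max(J_j,0)$. This field is Lipschitz on balls, and its $j$-th component vanishes when $J_j\le0$. So (\ref{aver}) has a unique local solution. It stays in $h^p_{I+}$ and continues as long as it is bounded.

\section{Quasi-invariance of Gaussian measures}

\st{Theorem 3.1.} For each $M$ there is $\alpha>0$ such that
\[\mu\{v_0\in B_M:\ v^\eps(\tau)\in A\}\le2\mu(A)^\alpha\]
for all Borel sets $A\subset h^p$, all $|\tau|\le T$ and all $\eps$.
\medskip

We derive this from an estimate which does not depend on the dimension. Let $\gamma$ be the standard Gaussian measure on $\R^d$, and let $\|\cdot\|_{HS}$ be the Hilbert--Schmidt norm.

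\st{Lemma 3.2.} Let $Y,Z$ be $C^1$ vector fields on $\R^d$ such that $Y+Z$ has a global flow $S^\tau$. Suppose that $|Y|\le K$, $\|dY\|_{HS}\le K$ and $\mathrm{div}\,Z=z\cdot Z=0$. Then $\gamma(S^\tau A)\le2\gamma(A)^\alpha$ for Borel sets $A$ and $|\tau|\le T$, where $\alpha=e^{-2KT}$.

\pf Put $\Delta=z\cdot Y-\mathrm{div}\,Y$ and $c=\pm1/(2K)$. The map $z\mapsto z-cY(z)$ is a diffeomorphism of $\R^d$, since $cY$ is a contraction. As $|\mathrm{tr}\,(c\,dY)^m|\le2^{-m}$ for $m\ge2$, the series for the logarithm gives $\log\det(1-c\,dY)\ge-c\,\mathrm{div}\,Y-\frac14$. Changing variables, we find
\[1=\int\det(1-c\,dY)\,e^{c\,z\cdot Y-c^2|Y|^2/2}\,d\gamma\ge e^{-3/8}\int e^{c\Delta}d\gamma.\]
Thus $\int e^{c\Delta}d\gamma\le2$ for both signs of $c$.

We may assume that $A$ is bounded and $\gamma(A)>0$. By Liouville's formula, $m(\tau)=\gamma(S^\tau A)$ satisfies $m'=-\int_{S^\tau A}\Delta\,d\gamma$. Jensen's inequality on $S^\tau A$ gives $e^{-cm'/m}\le2/m$. So $y=\log(2/m)$ obeys $|y'|\le2Ky$. Hence $y(\tau)\ge\alpha y(0)$, that is, $m(\tau)\le2(m(0)/2)^\alpha$.\eop

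\noindent{\it Proof of Theorem 3.1}:\quad Let $\tilde X=\chi(|v|_p^2)X$, where $\chi$ is a smooth cut-off such that $\tilde X=X$ on $B_R$ and $\tilde X=0$ outside $B_{R+1}$. By Assumption B, the map $\tilde X:h^p\to\cH$ and its differential are bounded by some $K_0$. On $\Pi_nh^p$ consider the system
\[\frac{dw}{d\tau}=i\eps^{-1}W(I(w))\,w+\Pi_n\tilde X(w).\]
It preserves the spheres of radius at least $R+1$, so it has a global flow $S_n^\tau$.

Write the two terms on the right as $Z$ and $Y$ in the coordinates $z_j$ of Definition 0.1. The field $Z$ rotates each $z_j$ at a speed depending only on the moduli, so $\mathrm{div}\,Z=z\cdot Z=0$. A unit vector in the $z_j$-plane has $h^p$-norm $\sigma_j^{1/2}$, so
\[|Y|\le K_0,\qquad\|dY\|_{HS}^2\le2K_0^2\sum_j\sigma_j.\]
Thus Lemma 3.2 applies, with $\alpha\le1$ independent of $n$ and $\eps$. Extend $S_n^\tau$ to $h^p$ by leaving the components $j>n$ fixed. Integrating over these components and using the concavity of $m\mapsto m^\alpha$, we obtain
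\begin{equation}\label{gal}
\mu\{v_0:\ S_n^\tau v_0\in A\}\le2\mu(A)^\alpha.
\end{equation}

Fix $\eps$ and $v_0\in B_M$, and put $w(\tau)=S_n^\tau\Pi_nv_0\in B_{R+1}$. Subtracting the Duhamel formulas for $\Pi_nv^\eps$ and $w$ gives
\[|v^\eps(\tau)-w(\tau)|_p\le|(1-\Pi_n)v^\eps(\tau)|_p+C_\eps\Big|\int_0^\tau|v^\eps(s)-w(s)|_p\,ds\Big|.\]
The first term on the right tends to zero uniformly in $\tau$, since the trajectory is compact. By Gronwall's lemma, $S_n^\tau v_0\to v^\eps(\tau)$ in $h^p$. Now (\ref{gal}) and Fatou's lemma prove the theorem for open sets $A$. The outer regularity of $\mu$ extends it to Borel sets.\eop

\section{Proof of the main theorem}

For a Borel function $g$ on $h^p$ which is bounded on balls, put
\[D_\eps g(v_0)=\sup_{|\tau|\le T}\Big|\int_0^\tau\big(g-\av g\big)(v^\eps(s))\,ds\Big|.\]
This is a Borel function of $v_0$.

\st{Lemma 4.1.} For every such $g:h^p\to\mathbb C$, we have $D_\eps g\to0$ in $\mu$-measure as $\eps\to0$.

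\pf It suffices to prove convergence in $L^1(B_M,\mu)$ for each $M$. By (\ref{apr}), only the restriction of $g$ to $B_R$ matters. If Borel functions $g_n$ on $B_R$ are uniformly bounded and tend to zero $\mu$-almost everywhere, then
\begin{equation}\label{small}
\sup_\eps\int_{B_M}\int_{-T}^T|g_n(v^\eps(s))|\,ds\,d\mu(v_0)\to0\quad\mbox{as }n\to\infty.
\end{equation}
Indeed, by Theorem 3.1 the left side is at most $2T\big(\eta+2\sup|g_n|\;\mu\{|g_n|>\eta\}^\alpha\big)$ for any $\eta>0$.

First let $g=\prod_jv_j^{k_j}\bar v_j^{\,l_j}$ be a monomial. If $k=l$, then $g=\av g$ and there is nothing to prove. Otherwise $\av g=0$, and we put $\omega=(k-l)\cdot W(I)$. By (\ref{veq}) and (\ref{act}), along a solution in $B_R$,
\[\frac{dg}{d\tau}=\frac{i\omega}\eps\,g+O(1),\qquad\frac{d\omega}{d\tau}=O(1),\]
uniformly in $\eps$ and $v_0$. Hence, for $0<\delta\le1$,
\[g=\frac d{d\tau}\Big(\frac{-i\eps\,\omega g}{\omega^2+\delta^2}\Big)+\frac{\delta^2g}{\omega^2+\delta^2}+O\Big(\frac\eps{\delta^2}\Big).\]
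Integrating, we get
\[D_\eps g\le\frac{C\eps}{\delta^2}+C\int_{-T}^T\frac{\delta^2\,ds}{\omega(v^\eps(s))^2+\delta^2}.\]
By Lemma 1.2, $\delta^2/(\omega^2+\delta^2)\to0$ almost everywhere as $\delta\to0$. Let $\eps\to0$ and then $\delta\to0$. In view of (\ref{small}), this proves the claim for monomials.

The bounded Borel functions on $B_R$ for which $D_\eps g\to0$ in $L^1(B_M,\mu)$ form a vector space. It contains the algebra of polynomials in the $v_j,\bar v_j$, which generates the Borel $\sigma$-algebra. It is also closed under bounded pointwise limits: if $g_n\to g$ in this sense, then so does $\av{g_n}\to\av g$, and (\ref{small}) applies to both differences. By the functional monotone class theorem, the space contains every bounded Borel function.\eop

\subsection{Proof of assertion (i)}

Define $D_\eps F$ as above, using the norm of $h^p_I$. On $B_M$ we have
\[D_\eps F\le2\sum_{j\le n}\lambda_jD_\eps F_j+2T\sup_{B_R}|(1-\Pi_n)F|_p.\]
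So $D_\eps F\to0$ in measure, by (\ref{tail}) and Lemma 4.1.

Let $L_M$ be a Lipschitz constant of $\av F$ on $\{|J|_p\le R^2+1\}$. Take $v_0\in B_M$. As long as $J$ stays in this set, (\ref{act}) and (\ref{aver}) give
\[|I(v^\eps(\tau))-J(\tau)|_p\le D_\eps F(v_0)+L_M\Big|\int_0^\tau|I(v^\eps(s))-J(s)|_p\,ds\Big|.\]
By Gronwall's lemma, the left side is at most $e^{L_MT}D_\eps F(v_0)$. We may assume that $\rho<1$. If the last quantity is at most $\rho$, then $|J|_p\le R^2+\rho$. So $J$ cannot leave the set, and the required estimate holds on all of $[-T,T]$. We therefore take
\[\Gamma_\rho^\eps=\bigcup_{M\in\mathbb N}\big\{v_0\in B_M:\ e^{L_MT}D_\eps F(v_0)\le\rho\big\}.\]
Since $\liminf_{\eps\to0}\mu(\Gamma^\eps_\rho)\ge\mu(B_M)$ for every $M$, assertion (i) follows.\eop

\subsection{Proof of assertion (ii)}

Apply Lemma 4.1 to $g\circ\varphi$. Its average equals $\int g\,d\varphi$ outside the null set where some $v_j$ vanishes. By Theorem 3.1 and Fubini's theorem, for each $\eps$ almost every trajectory spends zero time in that set. This proves (\ref{equi}).

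Given $\eps_n\to0$, choose a diagonal subsequence along which (\ref{equi}) holds almost everywhere for each $g$ in a countable dense subset of $C(\T^\infty)$. On one set of full measure it then holds for all continuous $g$. Since $\int_{T_1}^{T_2}=\int_0^{T_2}-\int_0^{T_1}$, the weak convergence follows. Theorem 0.2 is proved.\eop

\section{Application to special cases}

\subsection{Proof of Proposition 0.3}

If $\mu$ is $\zeta_0$-admissible, then $h^{p+\zeta_0/2}$ embeds continuously in $\cH$. So Assumption B holds in case (a).

Under A(i), write $X=d\Psi(0)f(u)+\big(d\Psi(u)-d\Psi(0)\big)f(u)$. Theorem 1.1(iii) shows that
\begin{equation}\label{one}
X:h^q\to h^{q+1}\ \mbox{ is analytic for every }q\ge0.
\end{equation}
In case (c) put $q=p+a/2$. Then $\mu$ is carried by the Borel subset $h^q$ of $h^p$. It is the measure of Definition 0.1 on $h^q$ with the variances $(2\pi j)^a\sigma_j$, and $h^{q+1}\subset\cH$. So Theorem 0.2 applies in $h^q$. Its conclusions in $h^p$ follow, because $|\cdot|_p\le|\cdot|_q$. For $\sigma_j\asymp j^{-\zeta}$ take $a=\max(\zeta-2,0)$. Case (b) is contained in (c) with $a=0$.\eop

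\st{Remark 5.1.} The gain in (\ref{one}) cannot be improved, even for $f=\cos2\pi x$. Along KdV, the function $w=u-(\partial_x^{-1}u)^2$ satisfies $\dot w+w_{xxx}=O(u^3)$. The identity in Theorem 1.1(i) determines the quadratic part of $\Psi$ uniquely, since $k^3+l^3=j^3$ has no solutions in nonzero integers. Hence $\Psi(u)=d\Psi(0)w+O(u^3)$, and
\[dX(0)\,d\Psi(0)u=-2\,d\Psi(0)\big(\partial_x^{-1}f\cdot\partial_x^{-1}u\big).\]
Taking $u=\cos2\pi jx$ with $j\to\infty$, we see that $dX(0)$ is not bounded from $h^p$ to $h^{p+\zeta}$ for any $\zeta>1$.

\subsection{Proof of Proposition 0.4}

We begin with a criterion for A(ii). It applies, in particular, to smooth forces $f(x)$ with zero mean.

\st{Lemma 5.2.} If A(i) holds and $\|f(u)\|_0$ is bounded, then A(ii) holds.

\pf Since $\frac d{d\tau}\|u\|_0^2=2\int uf(u)\,dx$, the norm $|v|_0$ stays bounded for $|\tau|\le T$. By (\ref{veq}), $|v_j|$ changes at a rate of at most $|X_j(v)|$. Hence $|v(\tau)|_q\le|v_0|_q+T\sup_s|X(v(s))|_q$ for $q\le p$. By (\ref{one}), a bound in $h^q$ therefore gives a bound in $h^{\min(q+1,p)}$. Finitely many steps give a bound in $h^p$, independent of $\eps$. Existence and uniqueness follow from Section 1.2.\eop

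The example is modelled on Neishtadt's finite-dimensional example of capture into resonance; see \cite{BK}.

\smallskip\noindent{\it Step 1. A resonant torus.} Consider the following functions of $u\in H^0$:
\[m=v_1^8\bar v_2,\qquad\vartheta=\arg m=8\varphi_1-\varphi_2,\qquad\omega=8W_1-W_2.\]
By Theorem 1.1(ii), $\omega=-48I_1+6I_2+O(|I|_{\ell^1}^2)$. So there is a point $I^*=(I_1^*,I_2^*,0,\dots)$, with $I_1^*,I_2^*>0$, at which $\omega=0$ and $\partial\omega/\partial I_2>0$. On the torus $\{I=I^*\}$ the modulus $|m|$ is a constant $m_*>0$. The forms $d\vartheta$ and $d\omega$ are linearly independent there: rotating $v_2$ changes only $\vartheta$, and dilating it changes only $\omega$.

\smallskip\noindent{\it Step 2. The perturbation.} Let $\cE\subset H^0$ be the Hilbert space with the norm $\|u\|^2=\sum e^{|j|}|\hat u_j|^2$ and the scalar product $(\cdot,\cdot)$. It is dense in $H^0$ and embeds in every $H^q$. Let $a(u),b(u)\in\cE$ represent the restrictions to $\cE$ of the forms $\mathrm{Im}(\bar m\,dm)=|m|^2d\vartheta$ and $d\omega$. For a constant $\beta\in(0,1)$, chosen below, put
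\[\xi=\|a\|^2b-(a,b)a,\qquad c=\beta+\frac{2m_*\mathrm{Re}\,m}{m_*^2+|m|^2},\qquad f=\frac{c\,\xi}{1+\|\xi\|^2}.\]
The map $f:H^0\to\cE$ is analytic and bounded. By Lemma 5.2, it satisfies Assumption A with every $\zeta_0$. Since $(a,\xi)=0$, wherever $m\ne0$ the solutions obey
\begin{equation}\label{pend}
\frac{d\vartheta}{d\tau}=\frac\omega\eps,\qquad\frac{d\omega}{d\tau}=cQ,\qquad Q=\frac{\|a\|^2\|b\|^2-(a,b)^2}{1+\|\xi\|^2}.
\end{equation}
Here $c=\beta+r\cos\vartheta$, where $r=2m_*|m|/(m_*^2+|m|^2)\le1$. On the torus, $r=1$ and, by Step 1, $Q>0$.

The set $O=\{v:|I(v)-I^*|_p<\delta\}$ lies within distance $\sqrt\delta$ of this compact torus. So for small $\delta$ we have $m\neq0$ and $0<Q_0\le Q\le Q_1$ on $O$, with constants independent of $\beta$. Choose $\beta$ with $(Q_0+Q_1)(1-\beta)\le Q_0/2$. Then decrease $\delta$ so that $r>\beta$ on $O$. There $c\ge\beta-1$ and $c\ge1+\cos\vartheta-2(1-\beta)$. Writing $cQ=cQ_0+c(Q-Q_0)$, we find that on $O$
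\begin{equation}\label{ineq}
Q_0\big(\tfrac12+\cos\vartheta\big)\le cQ\le2Q_1,\qquad\mbox{and}\qquad cQ<0\ \mbox{ if }\cos\vartheta=-1.
\end{equation}
Since $F$ is bounded on $O$, there is $T_0\in(0,T]$ such that all solutions with $|I(v_0)-I^*|_p<\delta/2$ stay in $O$ for $0\le\tau\le T_0$, for every $\eps$. The set
\[U=\{v_0:\ |I(v_0)-I^*|_p<\delta/2,\ \ -Q_0T_0/4<\omega(v_0)<0\}\]
is open and nonempty.

\smallskip\noindent{\it Step 3. Failure of equidistribution.} Let $v_0\in U$, and let $\vartheta^\eps(\tau)\in\R$ be the continuous lift of $\vartheta(v^\eps(\tau))$ with a fixed initial value $\vartheta_0$. Suppose that the angles equidistribute over $[0,\tau]$ as $\eps\to0$, for every $\tau\in(0,T_0]$. Then $\int_0^\tau\cos\vartheta^\eps\,ds\to0$ for these $\tau$. By (\ref{pend}), (\ref{ineq}) and dominated convergence,
\[\liminf_{\eps\to0}\eps\big(\vartheta^\eps(T_0)-\vartheta_0\big)\ge\omega(v_0)T_0+Q_0T_0^2/4>0.\]
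On the other hand, $\eps(\vartheta^\eps(\tau)-\vartheta_0)\le\omega(v_0)\tau+Q_1\tau^2$, which is negative for a fixed small $\tau$. Hence $\ell(\eps)=\min_{[0,T_0]}\vartheta^\eps$ tends to $-\infty$ as $\eps\to0$, and for all small $\eps$ it is attained at an interior point.

The function $\ell$ is continuous, so $\cos\ell(\eps)=-1$ for some arbitrarily small $\eps$. At the corresponding interior minimum, (\ref{pend}) and (\ref{ineq}) give $d^2\vartheta^\eps/d\tau^2=cQ/\eps<0$. This contradiction proves Proposition 0.4.\eop

The same construction can be carried out in the $v$-variables, with $X$ in place of $f$ and a space of exponentially decaying sequences in place of $\cE$. Then $X$ is bounded in every $h^q$, so A(ii) is immediate. Thus the almost sure assertion also fails in case (a) of Proposition 0.3.

\end{document}
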